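\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}
\def\qed{\hfill \rule{4pt}{7pt}\medskip}
\def\pf{\noindent {\it Proof.} }
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\indeg}{\mathrm{indeg}}

\begin{document}

\title{Pr\"ufer Codes for Labelled Trees of Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Kalai showed that there are
$n^{\binom{n-2}{d}}$ hypertrees of dimension $d$ on $[n]$, if each is
counted with the square of the order of its homology group. Their degree
sequences are distributed like the letter multiplicities of a word. For
$d=1$ this is explained by the Pr\"ufer code. We construct a
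degree-preserving code in every dimension. For fixed $d\ge2$, encoding
and decoding take polynomial time on average, and on all but an
exponentially small fraction of the inputs. With an auxiliary counter on
both sides they take polynomial time on every input, which gives an exact
sampler for any prescribed degree sequence. A second code preserves the
indegree sequence and always runs in polynomial time. The main tools are
an exchange identity, which also gives a short proof of Kalai's theorem,
and a way of cancelling signs in polynomially many steps.

\section{Introduction}

Let $d\ge1$ and $n\ge d+2$. A {\it face} is a $(d+1)$-element subset of
$[n]=\{1,\ldots,n\}$. Put
\[
r=\binom{n-1}{d},\qquad m=\binom{n-2}{d},\qquad b=r-m=\binom{n-2}{d-1}.
\]
We view a set $T$ of faces as a simplicial complex with complete
$(d-1)$-skeleton. It is a {\it hypertree} if $|T|=r$ and the group
$\widetilde H_{d-1}(T;\mathbb Z)$ is finite. We write $h(T)$ for the order
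of this group and $\deg_T(v)$ for the number of faces of $T$ containing
$v$. When $d=1$ the hypertrees are the labelled trees, and $h(T)=1$. Kalai
\cite{Kalai} found the following extension of Cayley's formula:
\begin{equation}\label{kalai}
\sum_T h(T)^2\prod_{v=1}^n x_v^{\deg_T(v)-b}=(x_1+\cdots+x_n)^m .
\end{equation}

Both sides count something. Call $(T,a)$ a {\it marked hypertree} if
$a\in[h(T)^2]$, and let $\cM$ be the set of marked hypertrees. A mark can
be converted to a pair of homology classes, and back, in polynomial time
by the Smith normal form \cite{KB}. The right side of (\ref{kalai}) counts
the words in $[n]^m$. So one would like a bijection $\cM\to[n]^m$ from
which the degrees can be read. For $d=1$ this is Pr\"ufer's code
\cite{Prufer}.

Refined counts of ordinary trees are well understood bijectively. Du and
Yin \cite{DY} proved Cotterill's formula for trees with a given indegree
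type, each edge being directed towards its larger end. They did so by
generalizing the Pr\"ufer code, and asked for more explicit codes. Shin
and Zeng \cite{SZ} answered their questions; see also
\cite{MR,RW,Wagner}. Pr\"ufer's method extends to tree-like hypergraphs
\cite{Bacher}, which are also called hypertrees but are different objects.

For Kalai's hypertrees the method breaks down, since there may be no leaf
to remove. In the six-vertex projective plane every edge lies in two
triangles and no vertex has degree $b$. The usual proof of (\ref{kalai})
evaluates a Laplacian determinant; see the survey \cite{DKMsurvey}. The
closest bijective result is due to McDonough \cite{McD}, who extended work
of Backman, Baker and Yuen \cite{BBY}. He maps the sandpile group onto the
hypertrees with fibres of size $h(T)^2$, but this map does not keep track
of degrees. We know of no earlier degree-preserving code for $d\ge2$.

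Below, ``polynomial'' means polynomial in the number $\binom n{d+1}$ of
faces, and $\log$ is the natural logarithm. Our main result is the
following.

\begin{theo}\label{main}
There is an explicit bijection $\Phi:\cM\to[n]^m$ such that each letter
$v$ occurs exactly $\deg_T(v)-b$ times in $\Phi(T,a)$. For fixed $d\ge2$,
both $\Phi$ and $\Phi^{-1}$ can be computed in polynomial time on average
over all inputs. Moreover, the time is polynomial for all but a fraction
$e^{-(\gamma-o(1))m}$ of the inputs, where $\gamma=\log(d+1)-1>0$.
\end{theo}

The exceptional inputs disappear if both sides carry a counter. A
{\it content} is a vector $\bc=(c_1,\ldots,c_n)$ of nonnegative integers
with sum $m$. Let $W_\bc$ be the set of words with $c_v$ copies of each
letter $v$, so that $|W_\bc|=M(\bc):=m!/\prod_vc_v!$. Let $\cH_\bc$ and
$\cM_\bc$ be the sets of hypertrees and of marked hypertrees with
$\deg_T(v)=b+c_v$ for all $v$.

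\begin{theo}\label{counter}
Let $\bc$ be a content and $R=m^2\prod_vc_v!$. There is an explicit
bijection $\cM_\bc\times[R]\to W_\bc\times[R]$ which can be computed in
both directions in polynomial time on every input.
\end{theo}

\begin{coro}\label{sample}
For every content $\bc$, one uniform random element of $[m^2\cdot m!]$ can
be converted in polynomial time into a hypertree $T\in\cH_\bc$, chosen
with probability exactly $h(T)^2/M(\bc)$.
\end{coro}

Finally we treat the statistic of Du and Yin. Direct every face towards
its largest vertex, and let $\indeg_T(v)$ count the faces of $T$ directed
towards $v$. Index the $m$ positions of a word by the $d$-element subsets
$\tau$ of $\{2,\ldots,n-1\}$.

\begin{theo}\label{indegree}
There is a bijection $\cM\to[n]^m$, $(T,a)\mapsto w$, computable in both
directions in polynomial time on every input, such that
\[
\prod_vx_v^{\indeg_T(v)}=x_n^{\,b}\prod_\tau x_{\max(\tau\cup\{w_\tau\})}.
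\]
\end{theo}

Theorem \ref{indegree} is proved by counting the completions of a partial
hypertree. For degrees this approach meets an obstacle: already for $d=1$,
counting trees with prescribed degrees and forbidden edges includes
counting Hamiltonian paths. The maps of Theorems \ref{main} and
\ref{counter} instead walk from hypertree to hypertree, changing one
vertex of one face at a time.

Section 2 establishes the exchange identity and deduces (\ref{kalai}) by
induction. Section 3 makes the identity bijective and proves Theorem
\ref{counter}. Section 4 removes the counter, Section 5 deals with
indegrees, and Section 6 lists some open questions.

\section{A Proof by Exchanges}

Orient the faces arbitrarily, and let $\Lambda$ be the lattice spanned by
their boundaries $\partial\sigma$. It is the group of reduced
$(d-1)$-cycles of the simplex on $[n]$. The boundaries of the $r$ faces
through any one vertex form a basis of $\Lambda$. Hence $T$ is a hypertree
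exactly when $\{\partial\sigma:\sigma\in T\}$ is a basis of
$\Lambda\otimes\mathbb Q$, and then $h(T)$ is the absolute value of its
determinant in a basis of $\Lambda$. In particular, $h(T)$ is computable
in polynomial time.

The boundaries of the faces avoiding a vertex $v$ have rank $m$, so
$\deg_T(v)\ge b$. Since $(d+1)r-nb=m$, every hypertree belongs to
$\cH_\bc$ for some content $\bc$. If $\bc=(0,\ldots,0,m)$, then all $r$
faces contain $n$. So this $\cH_\bc$ consists of a single hypertree, the
{\it star} $S$, and $h(S)=1$.

Fix distinct vertices $i,j$ and a content $\be$ with $e_j\ge1$. Let $\be'$
be obtained from $\be$ by lowering $e_j$ and raising $e_i$ by one. Join
$T\in\cH_\be$ to $T'\in\cH_{\be'}$ if $T'$ arises from $T$ by changing $j$
to $i$ in one face. This defines the bipartite {\it exchange graph}. Its
degrees are at most $m$, because $m$ faces contain $j$ but not $i$, and
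vice versa.

\begin{lem}\label{exchange}
The edges of the exchange graph carry integers $J(T,T')=\pm h(T)h(T')$,
computable in polynomial time, such that for all $T\in\cH_\be$ and
$T'\in\cH_{\be'}$,
\begin{equation}\label{sums}
\sum_{U'}J(T,U')=e_j\,h(T)^2,\qquad \sum_{U}J(U,T')=(e_i+1)\,h(T')^2 .
\end{equation}
\end{lem}

\pf Let $\pi$ be the chain map induced by sending $j$ to $i$ and fixing
the other vertices. It kills the simplices containing both $i$ and $j$.
On $\Lambda\otimes\mathbb Q$ it is a projection onto the span of the
boundaries of the faces avoiding $j$. Its trace is therefore $m$.

We compute the same trace in the basis given by $T$. For $\sigma\in T$,
let $\kappa_\sigma$ be the coefficient of $\partial\sigma$ in
$\pi\partial\sigma=\partial\pi\sigma$. The $m-e_j$ faces of $T$ avoiding
$j$ have $\kappa_\sigma=1$. The faces containing both $i$ and $j$ have
$\kappa_\sigma=0$. Thus
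\begin{equation}\label{trace}
\sum_{\sigma\in T:\ j\in\sigma,\ i\notin\sigma}\kappa_\sigma=e_j .
\end{equation}

Take $\sigma$ in this sum. By Cramer's rule, $\kappa_\sigma\ne0$ if and
only if replacing $\sigma$ by $\pi\sigma$ gives a hypertree $T'$, and then
$|\kappa_\sigma|=h(T')/h(T)$. Define $J(T,T')=\kappa_\sigma h(T)^2$. The
first equation in (\ref{sums}) is now (\ref{trace}).

In the basis given by $T'$, the coefficient of $\partial\pi\sigma$ in
$\partial\sigma$ is $1/\kappa_\sigma$, and
$h(T')^2/\kappa_\sigma=\kappa_\sigma h(T)^2$. So the same construction,
started from $T'$ with $i$ and $j$ interchanged, assigns the same number
to the edge. This gives the second equation.\qed

\noindent{\it Proof of (\ref{kalai}).} Summing $J$ over all edges in two
ways gives
\[
e_j\,|\cM_\be|=(e_i+1)\,|\cM_{\be'}|.
\]
The multinomial coefficients satisfy the same relation, and
$|\cM_\be|=1=M(\be)$ when $e_n=m$. Take $i=n$ and use downward induction
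on $e_n$. We get $|\cM_\be|=M(\be)$ for every content $\be$.\qed

\begin{exam}\rm
Let $n=6$ and $d=2$, and consider the projective plane
\[
T=\{123,134,145,156,126,235,346,245,356,246\}.
\]
Here $h(T)=2$ and $\be=(1,\ldots,1)$. For $j=1$ and $i=2$, the faces
$134,145,156$ turn into $234,245,256$. Since $245\in T$, we have
$\kappa_{145}=0$. The symmetry $(36)(45)$ and (\ref{trace}) give
$\kappa_{134}=\kappa_{156}=1/2$. So $T$ has two neighbours, both without
torsion, and $J=2$ on both edges.
\end{exam}

For $d=1$ every edge has $J=1$, and Lemma \ref{exchange} is the bijection
that moves a branch from $j$ to $i$. This is the symmetry used by Bernardi
and Morales \cite{BM}.

For $d=2$ the number $J$ can be negative. Glue together two distant edges
of a triangulated sphere, and call the resulting edge $\tau$. Choose
triangles $\tau\cup\{i\}$ and $\tau\cup\{j\}$ which induce the same
orientation on $\tau$. Delete the first one and extend the remaining
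triangles to a hypertree. Then $\kappa_{\tau\cup\{j\}}=-1$. The involution
principle of Garsia and Milne \cite{GM} would cancel such signs, but it
gives no polynomial bound on the number of steps.

\section{A Bijection with a Counter}

We think of $J(T,T')$ as a mass to be sent from $T$ to $T'$. A vertex may
have to send far more than it holds, so the order of the shipments
matters. The bound $|J(T,T')|\le h(T)h(T')$ will allow a short schedule.
The idea of carrying the square of a computable function along local
steps, without computing its marginals, comes from quantum theory
\cite{Bell,BGL}.

A {\it load} is a nonnegative rational function on the set of hypertrees.
A {\it move} from a load $\ell$ to a load $\ell'$ is a nonnegative
rational matrix $F$ with row sums $\ell$ and column sums $\ell'$, having
at most $m+1$ nonzero entries in each row and in each column. The diagonal
entry $F(T,T)$ is the mass that stays at $T$. Let $P_\be$ be the load
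equal to $h(T)^2$ on $\cH_\be$ and to zero elsewhere.

\begin{lem}\label{schedule}
Let $\be,\be'$ be as in Section 2, and put $\alpha=e_j$, $\beta=e_i+1$ and
$L=m^2$. There are $3L$ moves with integer entries which lead from
$L\alpha P_\be$ to $L\beta P_{\be'}$. They send mass only along edges of
the exchange graph. The nonzero entries in any given row or column can be
computed in polynomial time.
\end{lem}

\pf There are $L$ periods, and in each period the net mass $J(T,T')$
crosses every edge. By (\ref{sums}), the load after period $t$ is
\[
(L-t)\alpha P_\be+t\beta P_{\be'}.
\]
In period $t$, call an edge with $J>0$ {\it early} if
\begin{equation}\label{early}
m\,J(T,T')\le(L-t+1)\,h(T)^2,
\end{equation}
and {\it late} otherwise. Every late edge satisfies
\begin{equation}\label{late}
m\,J(T,T')\le t\,h(T')^2 .
\end{equation}
Indeed, if both inequalities failed, their product would give
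$m^2J^2>t(L-t+1)J^2\ge LJ^2$, which is false. The period consists of three
moves.
\begin{enumerate}
\item Send $J(T,T')$ from $T$ to $T'$ along every early edge.
\item Send $|J(T,T')|$ from $T'$ to $T$ along every edge with $J<0$.
\item Send $J(T,T')$ from $T$ to $T'$ along every late edge.
\end{enumerate}

No vertex both sends and receives in the same move. It is therefore enough
to check that the senders have nonnegative loads after each move.

Before the first move $T$ holds $(L-t+1)\alpha h(T)^2$. By (\ref{early})
it sends at most $(L-t+1)h(T)^2$, and $\alpha\ge1$. After the second move
$T'$ holds $t\beta h(T')^2$, less what it is going to receive in the third
move. By (\ref{late}) it will receive at most $t\,h(T')^2$, and
$\beta\ge1$. After the third move $T$ holds $(L-t)\alpha h(T)^2\ge0$.

The row and column of a vertex depend only on $t$, the edges at that
vertex, and the values of $h$ at their ends. So they can be computed in
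polynomial time.\qed

Now fix a content $\bc$. For $j=1,\ldots,n-1$ in turn, {\it stage $j$}
transfers the $c_j$ units of coordinate $j$ to coordinate $n$, one at a
time. For each content $\be$ met on the way, put $K(\be)=M(\bc)/M(\be)$.
For a single transfer $\be\to\be'$ we have $K(\be')=K(\be)\beta/\alpha$.
Hence the moves of Lemma \ref{schedule}, multiplied by
\begin{equation}\label{scale}
\frac{K(\be)}{m^2e_j},
\end{equation}
lead from $K(\be)P_\be$ to $K(\be')P_{\be'}$. Altogether we get at most
$3m^3$ moves, which lead from $P_\bc$ to a mass $M(\bc)$ at the star. We
call this sequence the {\it transport} of $\bc$.

To turn moves into maps, order the hypertrees lexicographically. The
{\it tokens} of a load $\ell$ are the pairs $(T,a)$ with
$a\in[\lfloor\ell(T)\rfloor]$. A move $F$ acts on tokens by the following
{\it pile rule}: for all $T,T'$ and all $1\le s\le\lfloor F(T,T')\rfloor$,
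\begin{equation}\label{pile}
\Bigl(T,\ s+\sum_{U'<T'}\lfloor F(T,U')\rfloor\Bigr)\ \longmapsto\
\Bigl(T',\ s+\sum_{U<T}\lfloor F(U,T')\rfloor\Bigr).
\end{equation}
In words, the pile at $T$ is cut into packets in the order of their
destinations. The packets arriving at $T'$ are stacked in the order of
their origins.

\begin{lem}\label{piles}
Let $F$ be a move from $\ell$ to $\ell'$. Then (\ref{pile}) is an injective
partial map from the tokens of $\ell$ to those of $\ell'$. At each
hypertree it is undefined on at most $m$ tokens of $\ell$, and it misses
at most $m$ tokens of $\ell'$. If $F$ has integer entries, it is a
bijection.
\end{lem}

\pf The left sides of (\ref{pile}) at $T$ are the tokens numbered
$1,\ldots,\sum_{T'}\lfloor F(T,T')\rfloor$, each occurring once. This sum
is at most $\ell(T)$ and exceeds $\ell(T)-(m+1)$. It equals $\ell(T)$ if
$F$ is integral. The same holds for the right sides and $\ell'$.\qed

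To apply (\ref{pile}) to a token, in either direction, one needs just one
row and one column of $F$. For the moves of a transport this takes
polynomial time.

\medskip
\noindent{\it Proof of Theorem \ref{counter}.} Multiply the transport of
$\bc$ by $R$. Since $R\,K(\be)=m^2\prod_ve_v!$, the factor (\ref{scale})
becomes the integer $(\prod_ve_v!)/e_j$. All moves are then integral. By
Lemma \ref{piles}, the composite of the pile rules is a bijection
\[
\{(T,a):T\in\cH_\bc,\ a\in[R\,h(T)^2]\}\ \longrightarrow\
\{S\}\times[R\,M(\bc)].
\]
It has at most $3m^3$ steps, and all numbers involved have polynomially
many digits. Division with remainder identifies the two sets with
$\cM_\bc\times[R]$ and $[M(\bc)]\times[R]$. Finally, identify $[M(\bc)]$
with $W_\bc$ in lexicographic order. This takes polynomial time, since the
number of words in $W_\bc$ with a given prefix is a multinomial
coefficient.\qed

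Corollary \ref{sample} follows by applying the inverse map to a uniform
element of $W_\bc\times[R]$, a set of size $m^2\cdot m!$.

\section{The Code without a Counter}

We now apply the pile rule to the transport of $\bc$ itself. Some tokens
will be lost through rounding. For $d\ge2$ there are exponentially fewer
hypertrees than marked hypertrees, as Kalai \cite{Kalai} observed, and so
the losses are rare.

Let $\bc^j$ be the content at the end of stage $j$, with $\bc^0=\bc$. Then
\[
K(\bc^j)=\frac{(c_1+\cdots+c_j+c_n)!}{c_1!\cdots c_j!\,c_n!}
\]
is an integer. Let $Y_j$ be the set of tokens of the integral load
$K(\bc^j)P_{\bc^j}$. We have $Y_0=\cM_\bc$, and we identify
$Y_{n-1}=\{S\}\times[M(\bc)]$ with $W_\bc$ as before. The pile rules of
stage $j$ compose to an injective partial map $Y_{j-1}\to Y_j$. Call a
token of $Y_{j-1}$ {\it stranded} if it is outside the domain. Call a
token of $Y_j$ {\it unreached} if it is outside the image.

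Divide the hypertrees whose contents occur in stage $j$ into
{\it blocks}. Two of them are in the same block if
\begin{itemize}
\item they have the same faces containing both or neither of $j$ and $n$,
and
\item for each $d$-element set $\tau\subseteq[n]\setminus\{j,n\}$, they
contain equally many of the two faces $\tau\cup\{j\}$ and $\tau\cup\{n\}$.
\end{itemize}
An exchange of $j$ for $n$ stays inside a block, so stage $j$ preserves
the total mass of each block. The first and last loads are integral. Hence
each block has as many stranded tokens as unreached ones. Match them in
lexicographic order. We call this the {\it repair rule}.

Together the two rules define a bijection $\varphi_j:Y_{j-1}\to Y_j$. On
$\cM_\bc$ we set
\[
\Phi=\varphi_{n-1}\circ\cdots\circ\varphi_1 .
\]
Doing this for every $\bc$ gives a bijection $\Phi:\cM\to[n]^m$ with
$\Phi(\cM_\bc)=W_\bc$. The content can be read from the input in either
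direction.

\begin{lem}\label{repair}
Let $c=\max_vc_v$. One use of the repair rule, in either direction, takes
time at most a polynomial times
\[
B(c):=(m+1)^b\,(em/c)^c .
\]
\end{lem}

\pf A member $T$ of a given block is determined by the family of those
$\tau\subseteq[n]\setminus\{j,n\}$ for which $\tau\cup\{j\}\in T$. This is
a subset of an $m$-element set, and its size is at most
$\deg_T(j)\le b+c$. It is thus a union of a set of size at most $b$ and a
set of size at most $c$. So the block can be listed by testing at most
$B(c)$ candidates.

For each member and each move of the stage, take the at most $m$ tokens on
which that move is undefined, and follow them backwards. Those that return
to the start of the stage give exactly the stranded tokens. The unreached
tokens are found in the same way, going forwards. It remains to sort the
two lists.\qed

\noindent{\it Proof of Theorem \ref{main}.} Only the running time is left
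to bound. Call an input {\it exceptional} if its computation uses the
repair rule. All other inputs take polynomial time. The exceptional inputs
of $\Phi$ and $\Phi^{-1}$ correspond under $\Phi$, so we may speak of
exceptional words.

Fix $d\ge2$ and let $n\to\infty$. Then $m=\Theta(n^d)$ and $b=O(m/n)$.
Since $\binom n{d+1}=rn/(d+1)$, the number of hypertrees is at most
\[
\binom{\binom n{d+1}}{r}\le\Bigl(\frac{en}{d+1}\Bigr)^r
\le e^{-\gamma m}\,n^{b}\,n^m=e^{-(\gamma-o(1))m}\,n^m .
\]
There are at most $(m+1)^n=e^{o(m)}$ contents. Each transport has at most
$3m^3$ moves, and each move loses at most $m$ tokens at each hypertree.
As the maps $\varphi_j$ are bijections, each stranded token accounts for
just one word. So the fraction of exceptional words is at most
$e^{-(\gamma-o(1))m}$.

For the average time, group the words by their largest letter multiplicity
$c$. Each word uses the repair rule at most $n-1$ times.

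\smallskip
\noindent{\it Case 1:} $c\le mn^{-1/3}$. The function $B$ is increasing on
$[1,m]$, so
\[
B(c)\le(m+1)^b(en^{1/3})^{mn^{-1/3}}=e^{o(m)}.
\]
The repairs for all these words contribute at most $e^{-(\gamma-o(1))m}$
to the average time.

\smallskip
\noindent{\it Case 2:} $c>mn^{-1/3}$. The fraction of words with a given
value of $c$ is at most $n\binom mcn^{-c}\le n(em/(cn))^c$. For large $n$,
its product with $B(c)$ is at most
\[
n(m+1)^b\bigl(e^2n^{-1/3}\bigr)^c\le n(m+1)^b\,e^{-mn^{-1/3}}.
\]
Since $b\log(m+1)=O(mn^{-1}\log n)$, this tends to zero faster than any
power of $n$. The same is true of the sum over $c$.

\smallskip
Thus the average time spent on repairs tends to zero, and the rest of the
computation is polynomial.\qed

\section{Hypertrees with Given Indegree Sequence}

For $d\le k\le n$, let $Z_k$ be the real span of the boundaries of the
faces inside $[k]$. It has dimension $\binom{k-1}d$. Give the
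$(d-1)$-chains their standard inner product, and let $\Pi_k$ be the
orthogonal projection onto $Z_k$. Put
\[
b_v=\binom{v-2}{d-1}=\dim Z_v-\dim Z_{v-1},\qquad s_v=x_{v+1}+\cdots+x_n .
\]

\begin{lem}\label{partial}
Let $d\le k\le n$. Give the faces inside $[k]$ arbitrary weights
$y_\sigma$, and put $y_\sigma=x_{\max\sigma}$ for all other faces. Let $A$
be the operator
$\sum_{\sigma\subseteq[k]}y_\sigma(\partial\sigma)(\partial\sigma)^{\mathsf T}$
on $Z_k$. Then
\begin{equation}\label{det}
n^b\sum_Th(T)^2\prod_{\sigma\in T}y_\sigma
=\det(A+s_kI)\prod_{v=k+1}^n(vx_v+s_v)^{b_v}.
\end{equation}
\end{lem}

\pf On the augmented chain complex of the simplex $[v]$ one has
$\partial\partial^{\mathsf T}+\partial^{\mathsf T}\partial=vI$. Hence
$\sum_{\sigma\subseteq[v]}(\partial\sigma)(\partial\sigma)^{\mathsf T}=v\Pi_v$.

Let $Q=\sum_\sigma y_\sigma(\partial\sigma)(\partial\sigma)^{\mathsf T}$,
acting on $Z_n$. By the Cauchy--Binet formula, $\det Q$ is the sum in
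(\ref{det}) multiplied by the Gram determinant of $\Lambda$. Setting all
weights equal to $1$ and using (\ref{kalai}), we see that this Gram
determinant is $n^r/n^m=n^b$. On the other hand,
\[
Q=A\Pi_k+\sum_{v>k}x_v\bigl(v\Pi_v-(v-1)\Pi_{v-1}\bigr).
\]
This operator acts as $A+s_kI$ on $Z_k$. For $v>k$ it acts as the scalar
$vx_v+s_v$ on $Z_v\cap Z_{v-1}^\perp$.\qed

The case $k=d$ reads
\begin{equation}\label{ingf}
\sum_Th(T)^2\prod_vx_v^{\indeg_T(v)}
=x_n^{\,b}\prod_{v=d+1}^{n-1}(vx_v+s_v)^{b_v}.
\end{equation}
For $d=1$ this identity is contained in \cite{RW,MR}. For general $d$ it
is a specialization of the enumerator for shifted complexes in \cite{DKM}.

\medskip
\noindent{\it Proof of Theorem \ref{indegree}.} Exactly $b_v$ positions
$\tau$ have $\max\tau=v$. For each of them, the sum of
$x_{\max(\tau\cup\{u\})}$ over $u\in[n]$ is $vx_v+s_v$. By (\ref{ingf}),
each monomial $\prod_v x_v^{\lambda_v}$ of degree $r$ therefore belongs to
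equally many marked hypertrees and words. We shall match the objects of
equal rank in these two sets.

First, the coefficients that we need are easy to extract. Given $q\ge0$,
put $q_k=q$ and $q_v=q_{v-1}+b_v-\lambda_v$ for $v>k$. Substituting
$s_{v-1}=x_v+s_v$ for $v=k+1,\ldots,n$ in turn gives
\begin{equation}\label{coeff}
\Bigl[\prod_{v>k}x_v^{\lambda_v}\Bigr]\
s_k^{\,q}\prod_{v>k}(vx_v+s_v)^{b_v}
=\prod_{v>k}\,[z^{\lambda_v}]\,(1+z)^{q_{v-1}}(1+vz)^{b_v},
\end{equation}
provided that all $q_v\ge0$ and $q_n=0$. Otherwise the coefficient is
zero. This holds for arbitrary nonnegative integer exponents $b_v$. So we
can count in polynomial time the words with a given monomial and a given
prefix.

Next, list the faces in increasing order of their largest vertex. Let $E$
be an initial segment of the list, and let $G\subseteq E$. Choose
$k\ge d+1$ so that $E$ contains all faces inside $[k-1]$ and only faces
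inside $[k]$. We count the marked hypertrees with indegrees $\lambda$ and
$T\cap E=G$.

There are none unless $G$ has indegree $\lambda_v$ at every $v<k$. If it
has, put $y_\sigma=p$ on $G$, $y_\sigma=0$ on $E\setminus G$, and
$y_\sigma=1$ on the other faces inside $[k]$. The indegree of $k$ is
determined by the other indegrees. Hence the required number is $n^{-b}$
times the coefficient of $p^{|G|}\prod_{v>k}x_v^{\lambda_v}$ in
(\ref{det}). The determinant in (\ref{det}) is now a polynomial of degree
at most $r$ in the two variables $p$ and $s_k$. It can be expanded by
interpolation, and then (\ref{coeff}) applies.

Order the words lexicographically. Order the marked hypertrees
lexicographically by their indicator vectors, and then by their marks. The
counts above let us pass from an object to its rank, and back, one letter
or one face at a time. This takes polynomial time.\qed

\section{Remarks}

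Lemma \ref{schedule} uses nothing about hypertrees beyond (\ref{sums}),
the bound $|J(T,T')|\le h(T)h(T')$, and the bound on the degrees of the
exchange graph. It applies to any identity between two sums of squares
that comes from a sparse signed double count of this kind.

For example, take disjoint sets $V_0,\ldots,V_d$ of sizes $n_k\ge2$, and
allow only the faces with one vertex in each set. Their boundaries have
rank $\prod_kn_k-\prod_k(n_k-1)$. Define $e_j$ as the rank of the
boundaries of the faces avoiding $j$, minus the number of such faces in
$T$. These numbers add up to $m_k=\prod_{l\ne k}(n_l-1)$ over $V_k$. The
proof of Lemma \ref{exchange} is unchanged when $i$ and $j$ lie in the
same set. If each $m_k$ is concentrated at one vertex $v_k\in V_k$, then
$T$ consists of all faces meeting $\{v_0,\ldots,v_d\}$, and $h(T)=1$. So
Section 3, with $m$ replaced by the number of faces, also gives a
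polynomial time, degree-preserving bijection with a counter for Adin's
formula $\prod_kn_k^{m_k}$ \cite{Adin}.

We leave two questions open.
\begin{enumerate}
\item We have not proved a polynomial bound for $\Phi$ in the worst case.
Is there a degree-preserving bijection $\cM\to[n]^m$ which is polynomial
on every input and uses no counter?

\item Our codes treat the mark as an integer, and they depend on
lexicographic orders. Can the pile rule be replaced by one that uses the
group structure of $\widetilde H_{d-1}(T;\mathbb Z)$?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Adin} R. M. Adin, Counting colorful multi-dimensional trees,
{\it Combinatorica} 12 (1992), 247--260.

\bibitem{Bacher} R. Bacher, Pr\"ufer codes for hypertrees,
arXiv:1301.4955.

\bibitem{BBY} S. Backman, M. Baker and C. H. Yuen, Geometric bijections
for regular matroids, zonotopes, and Ehrhart theory, {\it Forum Math.
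Sigma} 7 (2019), e45.

\bibitem{Bell} J. S. Bell, Beables for quantum field theory, in
{\it Speakable and Unspeakable in Quantum Mechanics}, Cambridge University
Press, 1987.

\bibitem{BM} O. Bernardi and A. H. Morales, Counting trees using
symmetries, {\it J. Combin. Theory Ser. A} 123 (2014), 104--122.

\bibitem{BGL} S. Bravyi, D. Gosset and Y. Liu, How to simulate quantum
measurement without computing marginals, {\it Phys. Rev. Lett.} 128
(2022), 220503.

\bibitem{DY} R. R. X. Du and J. Yin, Counting labelled trees with given
indegree sequence, {\it J. Combin. Theory Ser. A} 117 (2010), 345--353.

\bibitem{DKM} A. M. Duval, C. J. Klivans and J. L. Martin, Simplicial
matrix-tree theorems, {\it Trans. Amer. Math. Soc.} 361 (2009),
6073--6114.

\bibitem{DKMsurvey} A. M. Duval, C. J. Klivans and J. L. Martin,
Simplicial and cellular trees, arXiv:1506.06819.

\bibitem{GM} A. M. Garsia and S. C. Milne, A Rogers--Ramanujan bijection,
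{\it J. Combin. Theory Ser. A} 31 (1981), 289--339.

\bibitem{Kalai} G. Kalai, Enumeration of $\mathbb Q$-acyclic simplicial
complexes, {\it Israel J. Math.} 45 (1983), 337--351.

\bibitem{KB} R. Kannan and A. Bachem, Polynomial algorithms for computing
the Smith and Hermite normal forms of an integer matrix, {\it SIAM J.
Comput.} 8 (1979), 499--507.

\bibitem{MR} J. L. Martin and V. Reiner, Factorizations of some weighted
spanning tree enumerators, {\it J. Combin. Theory Ser. A} 104 (2003),
287--300.

\bibitem{McD} A. McDonough, A family of matrix-tree multijections,
{\it Algebr. Comb.} 4 (2021), 795--822.

\bibitem{Prufer} H. Pr\"ufer, Neuer Beweis eines Satzes \"uber
Permutationen, {\it Arch. Math. Phys.} 27 (1918), 142--144.

\bibitem{RW} J. B. Remmel and S. G. Williamson, Spanning trees and
function classes, {\it Electron. J. Combin.} 9 (2002), R34.

\bibitem{SZ} H. Shin and J. Zeng, A bijective enumeration of labeled trees
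with given indegree sequence, {\it J. Combin. Theory Ser. A} 118 (2011),
115--128.

\bibitem{Wagner} S. Wagner, Labeled trees, maps, and an algebraic
identity, arXiv:1106.3221.

\end{thebibliography}

\end{document}
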